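# Continuous quantale-enriched categories, one fibre at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Waszkiewicz characterized $J$-continuous $\mathcal Q$-categories and $(\mathbb U,\mathcal Q)$-categories by means of approximating distributors. We give one short proof of both characterizations. On each fibre of the supremum map they reduce to an elementary fact: a monotone map $r\le\mathrm{id}$ on a poset with top $\top$ is constant if and only if $r(\top)$ is the least element. The proof also removes the cocompleteness hypothesis from the ultrafilter case. An example answers their question about the local way-below map.

## 1. Introduction

The main result of Hofmann and Waszkiewicz [HW] says that the following are equivalent:

- the supremum map has a left adjoint;
- the way-below distributor is approximating;
- some approximating distributor is cocontinuous.

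The precise forms are Theorems 4.16–4.17 of [HW], for arbitrary $\mathcal Q$-categories, and Theorems 5.20–5.21, for $J$-cocomplete $(\mathbb U,\mathcal Q)$-categories.

**Previous proofs.** For $\mathcal Q$-categories, [HW] uses seven auxiliary results. It proves that the way-below distributor interpolates, deduces cocontinuity, and returns to the adjunction through a splitting lemma of Stubbe [St]. For ultrafilters it gives eleven further preparatory statements, including a construction of local liftings, and leaves the final argument to analogy.

Shorter arguments are known for parts of the theorem. Yu and Zhang [YZ, Proposition 5.7] prove the equivalence of the first two conditions directly for real-enriched categories. For cocomplete objects, the identification of left adjoints with cocontinuous sections belongs to the theory of Kock–Zöberlein monads; see [K], [Ja, §4] and [LZ, §3]. That route needs the monad structure on $J$ and an algebra for it, whereas Theorem 4.16 assumes no cocompleteness. Liu, Han and Stubbe [LHS] extend the theory of continuity to quantaloids.

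**What is new.** We prove all four theorems at once. An approximating distributor acts on each fibre of the supremum map as a monotone map $r\le\mathrm{id}$. Each condition of the theorem then says either that $r(\top)$ is least or that $r$ is constant, and each of these implies the other in one line.

The proof uses no interpolation, calculus of liftings, splitting lemma, monad structure on $J$, or preservation of colimits by left adjoints. Its only tools are residuation and the Yoneda rules, which are verified in the appendix. We also obtain two results not in [HW]:

1. The characterization holds for all $(\mathbb U,\mathcal Q)$-categories, cocomplete or not.
2. The local way-below map need not be a $(\mathbb U,\mathcal Q)$-functor. This answers the question following [HW, Lemma 5.12].

The ingredients have classical ancestors. Describing continuity by least ideals is standard for posets [G, §I-1]. The calculation that $r$ preserves fibres underlies the usual proof of interpolation. The implication (C)$\Rightarrow$(L) below is the core of the Kock–Zöberlein splitting argument. Our contribution is the reduction of the whole theorem to a single statement about fibres.

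## 2. Definitions and statement

### Notation

Let $\mathcal Q=(Q,\otimes,1)$ be a commutative unital quantale with residuation $\to$. Let $T$ be either the identity monad or the ultrafilter monad $U$, with unit $x\mapsto\dot x$. When $T=U$ we keep the standing assumptions on $\mathcal Q$ from [HW, §§2.1, 5.2].

Each map $\alpha:TX\times Z\to Q$ has an extension $\bar\alpha:TX\times TZ\to Q$, monotone in $\alpha$. For $T=\mathrm{Id}$ it is $\alpha$ itself. For $T=U$ its formula is recalled in the appendix and is needed only there. *For $\mathcal Q$-categories, ignore every $T$, dot and bar.*

For $\chi,\psi:TX\to Q$ and $\varphi:TZ\to Q$, put
$$
[\chi,\psi]=\bigwedge_\sigma\bigl(\chi(\sigma)\to\psi(\sigma)\bigr),\qquad
\varphi\circ\alpha=\bigvee_\tau\bar\alpha(-,\tau)\otimes\varphi(\tau),\qquad
(\psi/\alpha)(\tau)=[\bar\alpha(-,\tau),\psi].
$$
Maps into $Q$ are ordered pointwise, so $\chi\le\psi$ iff $1\le[\chi,\psi]$. We call $\alpha(-,z)$ a *column* of $\alpha$. Composition is defined by columns: $(\beta\circ\alpha)(-,u)=\beta(-,u)\circ\alpha$.

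- A *category* is a set $X$ with a map $X:TX\times X\to Q$ such that $1\le X(\dot x,x)$ and $X\circ X\le X$.
- A *functor* $f:X\to Z$ satisfies $X(\sigma,x)\le Z(Tf\sigma,fx)$. An *adjunction* $f\dashv g$ of functors means $Z(Tf\sigma,z)=X(\sigma,gz)$. We write $f_*=Z(Tf-,-)$ and $f^*=Z(-,f-)$.
- A *distributor* $\alpha:X\rightsquigarrow Z$ is a map $TX\times Z\to Q$ with $\alpha\circ X=\alpha=Z\circ\alpha$.
- A *weight* on $X$ is a distributor from $X$ to the one-point category, viewed as a map $TX\to Q$.

The weights form the presheaf category $\widehat X$, with structure $\widehat X(-,\psi)=\psi/\mathrm{ev}$, where $\mathrm{ev}(\sigma,\varphi)=\varphi(\sigma)$. The Yoneda functor is $\mathsf yx=X(-,x)$.

This is the usual setting [H1; H2, §1]. We take from it only what makes the statement meaningful: distributors form a category with identities $X$, the maps $f_*$ and $f^*$ are distributors when $f$ is a functor, and $\widehat X$ is a category.

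We use four elementary rules, in which $\varphi$ and $\psi$ are weights.

**(R1)** $[\varphi\circ\alpha,\psi]=[\varphi,\psi/\alpha]$. In particular, $\varphi\circ\alpha\le\psi$ iff $\varphi\le\psi/\alpha$.

**(R2)** If $a:Z\to\widehat X$ is any map and $\alpha(-,z)=az$, then $\widehat X(Ta-,\psi)=\psi/\alpha$. Also $\widehat X(\dot\varphi,\psi)=[\varphi,\psi]$.

**(R3)** $\psi/f^*=\psi(Tf-)$ for every functor $f:Z\to X$.

**(R4)** Taking columns is a bijection between distributors $X\rightsquigarrow Z$ and functors $Z\to\widehat X$.

Taking $a=\mathsf y$ and $f=\mathrm{id}$ gives the Yoneda lemma: $\widehat X(T\mathsf y\,\sigma,\psi)=\psi(\sigma)$, and hence $[\mathsf yx,\psi]=\psi(\dot x)$.

### Continuity

Fix a *saturated class* $J$ of distributors. Thus $J$ contains $f^*$ for every functor $f$, is closed under composition, and contains a distributor iff it contains all its columns. Let $JX\subseteq\widehat X$ consist of the weights in $J$. It contains every $\mathsf yx$.

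A point $x$ is a *supremum* of a weight $\varphi$ if
$$[\varphi,\mathsf yz]=X(\dot x,z)\quad\text{for all }z\in X.$$
Let $A$, called $J_SX$ in [HW], be the full subcategory of $JX$ on the weights that have a supremum. Choose a supremum $S\varphi$ for each $\varphi\in A$.

The category $X$ is *$J$-cocomplete* if $\mathsf y:X\to JX$ has a left adjoint. In that case $A=JX$, and we take $S$ to be this adjoint.

We call $X$ *$J$-continuous* if $S:A\to X$ is a functor and has a left adjoint. In the cases treated in [HW], namely $T=\mathrm{Id}$ or $X$ $J$-cocomplete, $S$ is always a functor and this is their definition.

Regard $\mathsf y$ as a functor $X\to A$. The columns of $S^*$ and $\mathsf y_*$ at $\varphi$ are $\mathsf yS\varphi$ and $\varphi$. Moreover, for a distributor $w:X\rightsquigarrow X$, the equation $X\circ w=w$ says
$$\mathsf yx\circ w=w(-,x).\tag{1}$$
Written by columns, the remaining definitions of [HW] therefore read as follows.

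- A distributor $v:X\rightsquigarrow X$ in $J$ is *approximating* if $\mathsf yz/v=\mathsf yz$ for all $z$. It is *approximating at $x$* if $x$ is a supremum of $v(-,x)$.
- A distributor $v:X\rightsquigarrow X$ is *$J$-cocontinuous* if $S^*\circ v=\mathsf y_*\circ v$, that is, $v(-,S\varphi)=\varphi\circ v$ for all $\varphi\in A$.
- The *way-below distributor* $\Downarrow$ is the largest distributor $w$ with $S^*\circ w\le\mathsf y_*$, that is, with $w(-,S\varphi)\le\varphi$ for all $\varphi\in A$. For $T=\mathrm{Id}$ it always exists, as the join of all such $w$.
- A functor $f:X\to Z$ is *$J$-cocontinuous* if $fS\varphi$ is a supremum of $\varphi\circ f^*$ whenever $\varphi\in A$ and $\varphi\circ f^*$ has a supremum.

**Theorem.** *Let $X$ be any $\mathcal Q$-category or $(\mathbb U,\mathcal Q)$-category. Let $v:X\rightsquigarrow X$ be in $J$, and put $dx=v(-,x)$. The following are equivalent.*

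(i) *$d$ maps into $A$, $S$ is a functor, and $d\dashv S$.*

(ii) *$v$ is approximating, and $\Downarrow$ exists and equals $v$.*

(iii) *$v$ is approximating and $J$-cocontinuous.*

(iv) *$v$ is approximating and $d:X\to A$ is $J$-cocontinuous.*

(v) *$\widehat X(Td\,\sigma,\varphi)=X(\sigma,S\varphi)$ for all $\sigma\in TX$ and $\varphi\in A$.*

*Consequently, $X$ is $J$-continuous iff $\Downarrow$ exists and is approximating, iff there is an approximating $J$-cocontinuous distributor $X\rightsquigarrow X$.*

*If $X$ is $J$-cocomplete, "approximating" may be replaced throughout by "approximating at every point".*

This contains Theorems 4.16, 4.17, 5.20 and 5.21 of [HW].

## 3. The proof

For $x\in X$, consider the poset
$$F_x=\{\varphi\in JX: x\text{ is a supremum of }\varphi\}.$$
It contains $\mathsf yx$ by the Yoneda lemma. This is its top element, because $[\varphi,\mathsf yx]=X(\dot x,x)\ge1$ for $\varphi\in F_x$.

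The choice of suprema is immaterial. If $\varphi\in F_x$, then $F_{S\varphi}=F_x$, so $\mathsf yS\varphi=\mathsf yx$. By (1), $w(-,S\varphi)=w(-,x)$ for every distributor $w:X\rightsquigarrow X$.

By (R2), condition (v) says
$$\varphi/v=\mathsf yx\quad\text{for all }x\text{ and all }\varphi\in F_x.\tag{2}$$
Taking $\varphi=\mathsf yx$ shows that (v) makes $v$ approximating. Also, (i) implies (v) by definition. So **we may assume that $v$ is approximating**.

### Step 1: $v$ acts on each fibre

For $\varphi\in F_x$, put $r(\varphi)=\varphi\circ v$. This lies in $JX$ by saturation, and (R1) gives
$$[\varphi\circ v,\mathsf yz]=[\varphi,\mathsf yz/v]=[\varphi,\mathsf yz].$$
Thus $r$ is a monotone map $F_x\to F_x$. By (1), $r(\mathsf yx)=dx$. Hence $dx\in F_x$, and so $dx\le\mathsf yx$, for every $x$. This means $v\le X$, and therefore $r(\varphi)\le\varphi\circ X=\varphi$.

### Step 2: least is the same as constant

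The following statements are equivalent.

**(L)** For every $x$, the weight $dx$ is the least element of $F_x$.

**(C)** For every $x$, the map $r$ is constant on $F_x$, with value $dx$.

Indeed, let $\varphi\in F_x$. If (L) holds, then $dx\le r(\varphi)\le r(\mathsf yx)=dx$. If (C) holds, then $dx=r(\varphi)\le\varphi$.

### Step 3: each condition is (L) or (C)

**(ii) is (L).** By definition, $\Downarrow$ is the largest distributor whose column at each $x$ is a lower bound of $F_x$. Condition (L) says that $v$ is such a distributor. It is then the largest one, because $dx\in F_x$.

**(iii) is (C)**, word for word.

**(iv) is (C).** For $\varphi,\psi\in A$, rules (R1)–(R3) give
$$[\varphi\circ d^*,A(-,\psi)]=[\varphi,A(Td-,\psi)]=[\varphi,\psi/v]=[r(\varphi),\psi].$$
So $\varphi\circ d^*$ always has the supremum $r(\varphi)$ in $A$. It has no other, since the pointwise order on $A$ is antisymmetric. Hence $d$ is $J$-cocontinuous iff $dS\varphi=r(\varphi)$ for all $\varphi\in A$.

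**(v) is (L).** For $\varphi\in F_x$ we always have $\varphi/v\le\mathsf yx/v=\mathsf yx$. By (R1) and (1), the reverse inequality required in (2) is equivalent to $dx\le\varphi$.

**(v) implies (i).** By Step 1 and (R4), $d$ is a functor into $A$, and (v) is the adjunction equation. It remains to see that $S$ is a functor, which is at issue only outside the cases of [HW]. By (R2), $\widehat X(Ta-,\psi)$ is antitone in the map $a$. By (L), $dS\le\mathrm{id}_A$ pointwise. Hence, for $p\in TA$ and $\psi\in A$,
$$A(p,\psi)\le A(T(dS)p,\psi)=X(TS\,p,S\psi).$$

This proves that (i)–(v) are equivalent.

### The last two assertions

By (R4), every functor $X\to A$ arises from a distributor $v$, which lies in $J$ because its columns do. So $X$ is $J$-continuous iff some $v\in J$ satisfies (i). Conditions (ii) and (iii) now give the stated characterizations.

An approximating $v$ is approximating at every point by Step 1. Conversely, let $X$ be $J$-cocomplete and assume only that $dx\in F_x$ for all $x$. Then $\mathsf ySd=\mathsf y$. Using (R2), the adjunction $S\dashv\mathsf y$ and the Yoneda lemma,
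$$(\mathsf yz/v)(\sigma)=A(Td\,\sigma,\mathsf yz)=X(T(Sd)\sigma,z)=A(T(\mathsf ySd)\sigma,\mathsf yz)=X(\sigma,z).$$
So $v$ is approximating. $\qquad\blacksquare$

**Remark.** Interpolation is now a by-product: (C) at $\varphi=dx$ says that $v\circ v=v$.

## 4. The way-below distributor need not exist

For $T=U$, [HW] defines local way-below weights $\Downarrow_x$ and leaves open whether $x\mapsto{\Downarrow_x}$ is always a functor. The following example is independent of the proof above.

Take $\mathcal Q=\mathbf 2$ and let $J$ be the class of all distributors. Categories are then topological spaces, and functors are continuous maps. By [HT], as recalled in [HW, Example 5.6], $\widehat X$ is the space of possibly improper filters of open sets. Its order is reverse inclusion, its basic open sets are $\{\varphi:V\in\varphi\}$ for $V$ open, and $\mathsf yx$ is the neighbourhood filter of $x$. The filter $\Downarrow_x$ is generated by the union of all $\varphi$ with $S\varphi\in\overline{\{x\}}$ [HW, Example 5.22].

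**Proposition.** *Let $X=[0,1]$, with open sets $X$ and $(a,1]$ for $0\le a\le1$. Then $X$ is cocomplete and each $x$ is a supremum of $\Downarrow_x$. However, $x\mapsto{\Downarrow_x}$ is not continuous, and $\Downarrow$ does not exist.*

*Proof.* Identify a filter $\varphi$ with the initial segment $I=\{a:(a,1]\in\varphi\}$ of $[0,1]$. Then $\mathsf yx=[0,x)$. Put $SI=\sup I$, with $\sup\varnothing=0$. This map is continuous, since
$$S^{-1}(a,1]=\bigcup_{b>a}\{I:b\in I\}.$$
Also $S\mathsf y=\mathrm{id}$ and $I\supseteq\mathsf ySI$. So $S\dashv\mathsf y$, and $X$ is cocomplete.

The fibre $F_x$ has two elements, its top $[0,x)$ and its bottom $[0,x]$. Since $\overline{\{x\}}=[0,x]$, we get ${\Downarrow_x}=[0,x]\in F_x$. The set $\{x:\frac12\in{\Downarrow_x}\}=[\frac12,1]$ is not open, so $x\mapsto{\Downarrow_x}$ is not continuous.

For each $\varepsilon>0$, the map $x\mapsto[0,x+\varepsilon)\cap[0,1]$ is continuous, and its value at $x$ is a lower bound of $F_x$. If $\Downarrow$ existed, its column at $x$ would contain $[0,x]$ and, by maximality, be contained in every $[0,x+\varepsilon)$. Its column map would then be the discontinuous map $x\mapsto[0,x]$, contradicting (R4). $\qquad\blacksquare$

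## Appendix: verification of (R1)–(R4)

These rules are standard [H2, §1]. We prove them so that no step is left to a citation.

For $T=U$, with multiplication $m$, the extension $\bar\alpha=U\alpha\cdot m^{\mathrm{op}}$ is
$$\bar\alpha(\sigma,\tau)=\bigvee_{m(\Sigma)=\sigma}\ \bigwedge_{\mathcal A\in\Sigma,\;B\in\tau}\ \bigvee_{\rho\in\mathcal A,\;z\in B}\alpha(\rho,z).$$
It has three properties, all trivial for $T=\mathrm{Id}$.

(a) If $\beta=\alpha(-,f-)$, then $\bar\beta=\bar\alpha(-,Tf-)$. This holds because the sets $f[B]$, $B\in\tau$, form a base of $Uf(\tau)$.

(b) $\alpha(\sigma,z)\le\bar\alpha(\sigma,\dot z)$. Take $\Sigma$ principal at $\sigma$.

(c) $1\le\bar X(\sigma,\sigma)$ for a category $X$. Take $\Sigma$ to be the image of $\sigma$ under $x\mapsto\dot x$.

**(R1).** Both sides equal $\bigwedge_{\sigma,\tau}\bigl((\bar\alpha(\sigma,\tau)\otimes\varphi(\tau))\to\psi(\sigma)\bigr)$.

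**(R2).** Apply (a) to $\alpha=\mathrm{ev}(-,a-)$. For the second formula take $Z=\{*\}$. The distributor law $Z\circ\varphi=\varphi$ then says $\bar\varphi(-,\dot *)=\varphi$.

**(R3).** From $\psi\circ X=\psi$ and (R1) we get $\psi\le\psi/X$. Property (c) gives $\psi/X\le\psi$. Now apply (a) to $f^*=X(-,f-)$.

**(R4).** By (b) and reflexivity of $Z$,
$$\alpha(\sigma,z)\le\bar\alpha(\sigma,\dot z)\le(Z\circ\alpha)(\sigma,z).\tag{3}$$
If $\alpha$ is a distributor, these are equalities. Together with (a) and $\alpha\circ X=\alpha$, this shows that its columns are weights.

Now let $\alpha$ be any map whose columns $az$ are weights, so that $\alpha\circ X=\alpha$. By (R2), $a$ is a functor iff $Z(-,z)\le az/\alpha$ for all $z$. By (R1) this means $Z\circ\alpha\le\alpha$, which by (3) means $Z\circ\alpha=\alpha$. $\qquad\blacksquare$
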